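\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\proof}{\noindent\textsc{Proof: }}
\newcommand{\proofof}[1]{\noindent\textsc{Proof of #1: }}
\newcommand{\kasten}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\huge\bf Area bounds by total curvature\vspace{0.2cm}\\ in Riemannian manifolds}
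\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.8cm}

\begin{quote}
{\bf Abstract:} Let $M$ be a compact Riemannian manifold. We determine when the area of closed surfaces and embedded hypersurfaces in $M$ is controlled by the $L^1$-norm $T$ of the second fundamental form. Immersed surfaces of genus $\gamma$ have area at most $C(T+\gamma^{1/3}T^{2/3})$ if and only if $M$ carries no totally geodesic measured lamination by surfaces, and there is no $M$ for which the exponent $1/3$ can be lowered. Embedded hypersurfaces, in any dimension, have area at most $CT$ if and only if $M$ contains no complete, injectively immersed, totally geodesic hypersurface of polynomial growth. Both conditions hold for generic metrics.
\end{quote}

\tableofcontents

\section{Introduction}\label{sec1}

Throughout this paper $(M,\bar g)$ is a smooth compact Riemannian manifold without boundary, and $n=\dim M\ge3$. Let $f:F\to M$ be an immersion of a closed manifold of dimension $2\le k<n$, with second fundamental form $A$. Its volume, its total curvature and its curvature energy are
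\begin{equation}\label{eq11}
V(f)=\vol_k(F),\qquad T(f)=\int_F|A|\,d\vol_k,\qquad E(f)=\frac12\int_F|A|^2\,d\vol_k .
\end{equation}
We do not require $F$ to be connected or orientable, and for $k=2$ we call $\gamma(F)=\frac12\dim H_1(F;\Z_2)$ the genus of $F$. The Cauchy-Schwarz inequality and, for $k=2$, the Gau{\ss}-Bonnet theorem give
\begin{equation}\label{eq12}
T(f)^2\le 2E(f)V(f),\qquad \gamma(F)\le C(M,\bar g)\,\big(E(f)+V(f)\big).
\end{equation}

Large round spheres projected into a flat torus show that neither $T$ nor $E$ bounds the volume in general. Bangert and Kuwert \cite{BK} proved, however, that surfaces satisfy $V(f)\le C\,E(f)$ whenever $M$ contains no complete, totally geodesic immersed surface. Their argument is two-dimensional, and it uses the control that small energy gives on intrinsic balls. Small total curvature gives no such control, since two nearby sheets can be joined by many small necks at arbitrarily small cost in $T$. Our first main result shows that the total curvature bounds the area nevertheless. It also identifies the manifolds in which closed surfaces satisfy the inequality of \cite{BK}. By a {\em totally geodesic measured lamination} we mean a compact lamination in the Grassmann bundle, with a nonzero transverse invariant measure, whose leaves are the lifts of complete, totally geodesic immersed submanifolds, see Definition \ref{def21}. These submanifolds are allowed to cross in $M$.

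\begin{theorem}[Surfaces]\label{thm1}
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $M$ carries no two-dimensional totally geodesic measured lamination.
\item[\rm(b)] There is a constant $C$ such that all closed immersed surfaces $f:F\to M$ satisfy
$$V(f)\le C\big(T(f)+\gamma(F)^{1/3}\,T(f)^{2/3}\big).$$
\item[\rm(c)] There is a constant $C$ such that all closed immersed surfaces satisfy $V(f)\le C\,E(f)$.
\end{itemize}
If they hold, then $V(f)\le C\sqrt{1+\gamma(F)}\;T(f)$ with $C=C(M,\bar g)$.
\end{theorem}

Generic metrics have no totally geodesic submanifolds of dimension $2\le k<n$, by Murphy \& Wilhelm \cite{MW} and Lytchak \& Petrunin \cite{LP}, and so they satisfy (a). Condition (a) is strictly weaker than the hypothesis of \cite{BK}, see Remark \ref{rem65}. The form of the inequality in (b) is optimal:

\begin{theorem}\label{thm2}
For every $(M,\bar g)$ there is a constant $C$ with the following property. For all small $\ell>0$ there exists a closed, connected, immersed surface $f:F\to M$ with $T(f)\le C\ell\,V(f)$ and $\gamma(F)\le C\ell^{-2}V(f)$.
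\end{theorem}

Thus an inequality $V\le C(T+\gamma^\theta T^{1-\theta})$ with $0\le\theta<1/3$ fails in every $M$. Our second main result says that for embedded hypersurfaces no topological term is needed, whatever the dimension.

\begin{theorem}[Embedded hypersurfaces]\label{thm3}
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $M$ contains no complete, connected, injectively immersed, totally geodesic hypersurface whose intrinsic volume growth is at most polynomial. (Compact hypersurfaces count as having polynomial growth.)
\item[\rm(b)] There is a constant $C$ such that $V(f)\le C\,T(f)$ for all closed embedded hypersurfaces $f:F\to M$.
\end{itemize}
\end{theorem}

By Theorem \ref{thm2} one can drop neither the embeddedness (take $n=3$) nor the restriction to codimension one (take $n\ge5$, where generic surfaces are embedded). H\"older's inequality turns $V\le CT$ into $V\le C^p\int|A|^p$ for all $p\ge1$. For $p<1$ such a bound fails in every $M$, already for the boundaries of very thin neighborhoods of small, almost flat disks.

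In arbitrary dimension and codimension we obtain an interpolation inequality.

\begin{theorem}\label{thm4}
Assume that $M$ carries no $k$-dimensional totally geodesic measured lamination. Then there is a constant $C$ such that
$$V(f)^3\le C\,T(f)^2\,E(f)$$
for all immersions of closed $k$-manifolds into $M$. In particular, $V(f)\le\sqrt{2C}\,E(f)$.
\end{theorem}

Mondino \cite{Mon} proved mass bounds for curvature varifolds under the assumption that there is no nonzero varifold with vanishing generalized second fundamental form. Kuwert \& M\"uller \cite{KM} and Kuwert \& Zhang \cite{KZ} used similar compactness arguments for boundary value problems in euclidean space. Like these authors we divide a sequence of counterexamples by its volume and pass to a limit measure. The difficulty is to show that this measure is carried by totally geodesic submanifolds. For the surfaces of Theorem \ref{thm2} in a generic $M$ it is not. What is needed is a Frobenius theorem for submanifolds that are tangent to a distribution only up to an error in $L^1$. For exact tangency, results of this type are due to Magnani \cite{Mag} for Sobolev surfaces, and to Alberti, Massaccesi \& Stepanov \cite{AMS} for currents. They do not apply here, because $T$ does not control the volume of the lift to the Grassmann bundle.

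The area bound in \cite{BK} was motivated by the problem of minimizing $E$ among immersed spheres. For such problems one may allow the genus to appear on the right hand side, and then a weaker condition on $M$ is necessary and sufficient.

\begin{theorem}\label{thm5}
An inequality $V(f)\le C\,(E(f)+\gamma(F))$ holds for all closed immersed surfaces if and only if $M$ admits no totally geodesic immersion of a complete surface that is conformally equivalent to $S^2$ or to $\C$.
\end{theorem}

For $n=3$, Kuwert, Mondino \& Schygulla \cite{KMS} proved that $E$ has a smooth minimizer among immersed spheres, provided the infimum is below $4\pi$ and some minimizing sequence has bounded area, cf.\ \cite{BK}, Section 1. A totally geodesic sphere is itself a minimizer. So we get the following improvement of \cite{BK}, Corollary 1.4.

\begin{corollary}\label{cor6}
Let $n=3$, and suppose $M$ admits no totally geodesic immersion of a complete surface conformally equivalent to $\C$. If $E(f)<4\pi$ for some immersed sphere, then $E$ attains its infimum among immersed spheres.
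\end{corollary}

Unlike \cite{BK} we do not treat noncompact $F$, and we do not decide whether the hypothesis of Theorem \ref{thm4} is necessary when $k\ge3$.

We now sketch the proofs. The lifts of totally geodesic submanifolds are the integral manifolds of a distribution $\D$ on the Grassmann bundle. In Section \ref{sec2} we show that the limit measure of a sequence with $T/V\to0$ is a totally geodesic measured lamination as soon as $\D$ is involutive on its support. The central estimate is in Section \ref{sec3}. We lift a square grid of mesh $\ell$ to a surface. Where $\D$ is not involutive and the surface is almost totally geodesic, the boundary of a square lifts to a spiral that cannot close. The lifted grid then has few faces, and Euler's formula forces the genus to be large. Section \ref{sec4} derives the area bounds from this, using two-dimensional slices if $k>2$. In Section \ref{sec5} we prove that embeddedness excludes two different limit planes over one point, and that this implies involutivity. Sections \ref{sec6} and \ref{sec7} contain the constructions showing that the results for surfaces are sharp.\medskip

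{\bf Notation.} We fix an isometric embedding $M\subseteq\R^N$, with nearest point projection $\Pi$ defined near $M$. The bundle of $k$-planes in $TM$ is $\pi:G\to M$. We give $G$ a metric for which $\pi$ is a Riemannian submersion with the horizontal spaces of the Levi-Civita connection. The Gau{\ss} lift of $f$ is $\hat f:F\to G$, $\hat f(p)=df(T_pF)$, and $F_W=\hat f^{-1}(W)$ for $W\subseteq G$. The volume of a boundary $\partial\Omega$ is written $|\partial\Omega|$. Constants $C<\infty$ and $c>0$ may change from line to line, but never depend on the immersion.

\section{Limit measures on the Grassmann bundle}\label{sec2}

For $P\in G$ let $\D_P\subseteq T_PG$ be the horizontal lift of the plane $P$. If $f$ is an immersion and $v\in TF$, the horizontal part of $d\hat f(v)$ lies in $\D$, and the vertical part is $A(v,\cdot)$. In particular, the integral manifolds of $\D$ are the Gau{\ss} lifts of the totally geodesic immersions, see \cite{BK}, Lemma 10.3.

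\begin{definition}\label{def21}
A $k$-dimensional totally geodesic measured lamination is a Borel probability measure $\mu$ on $G$ whose support $S$ is covered by flow boxes of the following kind. A flow box is a diffeomorphism $\Psi$ from $Q\times Y$ onto an open subset of $G$, where $Q\subseteq\R^k$ is an open cube and $Y$ is a manifold, such that:
\begin{itemize}
\item[\rm(i)] $\Psi^{-1}(S)=Q\times Y_S$, and the plaques $\Psi(Q\times\{q\})$, $q\in Y_S$, are integral manifolds of $\D$.
\item[\rm(ii)] On the image of $\Psi$, the measure $\mu$ is the integral of the Riemannian volumes of the plaques with respect to a measure $\lambda$ on $Y_S$.
\end{itemize}
\end{definition}

The transverse measures $\lambda$ have full support in $Y_S$. They are determined by $\mu$, and hence they agree on overlaps of flow boxes. The plaques fit together to leaves, which are complete because $S$ is compact. So $\pi$ restricts to a complete, totally geodesic immersion on each leaf.

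We call $(U,x)$ an {\em adapted pair} if $U\subseteq G$ is open, $x:M\to\R^k$ is smooth, and $dx|P$ is an isomorphism for all $P\in\overline U$. We regard functions on $M$ also as functions on $G$. Near $\overline U$ we then have the sections $X_1,\dots,X_k$ of $\D$ with $dx^i(X_j)=\delta^i_j$, their local flows $\Phi^j_t$, and the positive function $J(P)=|\det(dx|P)|$. Since $dx([X_i,X_j])=0$, the distribution $\D$ is involutive at $P\in U$ if and only if all brackets $[X_i,X_j]$ vanish at $P$.

For an immersion $f$, the map $x\circ f:F_U\to\R^k$ is a local diffeomorphism. Let $\partial_1,\dots,\partial_k$ and $m=(J\circ\hat f)\,\vol_k$ be the pull-backs of the coordinate vector fields and of Lebesgue measure. The local flows of the $\partial_j$ in $F_U$ are injective and preserve $m$. The horizontal part of $d\hat f(\partial_j)$ is $X_j\circ\hat f$, so that
\begin{equation}\label{eq21}
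|d\hat f(\partial_j)-X_j\circ\hat f|\le C|A|\quad\mbox{on }F_U .
\end{equation}

A sequence of immersions $f_i:F_i\to M$ of closed $k$-manifolds will be called {\em almost geodesic with limit $\mu$} if
$$
T(f_i)/V(f_i)\to0\quad\mbox{and}\quad \mu_i=V(f_i)^{-1}(\hat f_i)_*\vol_k\to\mu\ \mbox{ weakly}.
$$
As $G$ is compact, the second condition can always be achieved by passing to a subsequence, and $\mu$ is a probability measure. In the next two lemmas $\mu$ is such a limit and $S=\supp\mu$.

\begin{lemma}\label{lem22}
Let $(U,x)$ be an adapted pair. Then $\int (X_j\varphi)\,J\,d\mu=0$ for all $\varphi\in C_c^\infty(U)$. Every integral curve of $X_j$ in $U$ that meets $S$ is contained in $S$.
\end{lemma}

\proof The function $\varphi\circ\hat f_i$ has compact support in $(F_i)_U$, so $\int\partial_j(\varphi\circ\hat f_i)\,dm=0$. By (\ref{eq21}) this gives $|\int(X_j\varphi)J\,d\mu_i|\le C\,T(f_i)/V(f_i)$, and the first claim follows. Applying it to $\varphi\circ\Phi^j_t$ we see that the local flow of $X_j$ preserves $J\mu$, and hence its support. \kasten

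\begin{lemma}\label{lem23}
If $\D$ is involutive at every point of $S$, then $\mu$ is a totally geodesic measured lamination.
\end{lemma}

\proof Let $P_0\in S$, and choose an adapted pair with $P_0\in U$ and $x(P_0)=0$. Let $Y$ be a small neighborhood of $P_0$ in the submanifold $U\cap\{x=0\}$, and let $Q$ be a small cube centered at $0$. Then
$$\Psi(\tau,q)=\Phi^k_{\tau_k}\circ\dots\circ\Phi^1_{\tau_1}(q)$$
is a diffeomorphism from $Q\times Y$ onto an open set, and $x(\Psi(\tau,q))=\tau$. By Lemma \ref{lem22} we have $\Psi^{-1}(S)=Q\times Y_S$ with $Y_S=Y\cap S$. For $P\in S$,
$$\frac d{dt}\,d\Phi^i_{-t}\big(X_j(\Phi^i_tP)\big)=d\Phi^i_{-t}\big([X_i,X_j](\Phi^i_tP)\big)=0 .$$
So the flows preserve the $X_j$ along $S$, and $\partial\Psi/\partial\tau_j=X_j\circ\Psi$ on $Q\times Y_S$. This proves (i). Lemma \ref{lem22} now says that the $\tau$-derivatives of the measure $J\mu$ vanish, so that $J\mu=d\tau\otimes\lambda$. Since $J^{-1}d\tau$ is the Riemannian volume on each plaque, (ii) follows. \kasten

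\section{An estimate arising from Euler's formula}\label{sec3}

In this section we bound the volume of that part of a submanifold whose tangent planes are close to a point at which $\D$ is not involutive.

\begin{lemma}\label{lem31}
Let $\Gamma$ be a finite graph with $v$ vertices and $e$ edges, embedded in a closed surface $\Sigma$. If a thin regular neighborhood of $\Gamma$ has $b$ boundary circles, then $e-v-b\le2\gamma(\Sigma)$.
\end{lemma}

\proof We may assume that $\Sigma$ is connected and $\Gamma\ne\emptyset$. The neighborhood has Euler characteristic $v-e$. Its complement has at most $b$ components, each of Euler characteristic at most one. Hence $2-2\gamma(\Sigma)\le v-e+b$. \kasten

Write $x=(x^1,x^2,x')$ with $x':M\to\R^{k-2}$. If $z$ is a regular value of $x'\circ f$, the slice $F^z=(x'\circ f)^{-1}(z)$ is a closed surface, possibly empty, and its genus is locally constant in $z$. We set
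$$\beta_x(f)=\int_{\R^{k-2}}\gamma(F^z)\,dz\in[0,\infty].$$
For $k=2$ this means $F^z=F$ and $\beta_x(f)=\gamma(F)$.

\begin{proposition}\label{prop32}
Let $(U,x)$ be an adapted pair, and let $P_0\in U$ satisfy $[X_1,X_2](P_0)\ne0$. Then there are an open neighborhood $W$ of $P_0$ and constants $C$, $\ell_0>0$ such that
\begin{equation}\label{eq31}
\vol_k(F_W)\le C\Big(\ell^2\beta_x(f)+\frac{T(f)}{\ell}+\ell\,V(f)\Big)
\end{equation}
for all $\ell\in(0,\ell_0]$ and all immersions $f:F\to M$ of closed $k$-manifolds.
\end{proposition}

\proof Choose $w\in C^\infty(G)$ with $[X_1,X_2]w>1$ at $P_0$. Let $\varphi:G\to[0,1]$ be smooth, equal to one on an open neighborhood $W$ of $P_0$, and supported in $U\cap\{[X_1,X_2]w>1\}$. The four fields $\pm\partial_1,\pm\partial_2$ will be called directions. For a small constant $\delta>0$, we call an integral curve $c:[0,\ell]\to F_U$ of a direction a {\em straight segment} if
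$$\int_0^\ell|A|\circ c(t)\,dt\le\delta\ell^2 .$$

{\em Step 1: Straight segments do not close up around a square.} Suppose $P=\hat f(p)\in\supp\varphi$, and four consecutive straight segments with directions $\partial_1,\partial_2,-\partial_1,-\partial_2$ lead from $p$ to $p'$. By (\ref{eq21}) and Gronwall's inequality, $\hat f(p')$ has distance at most $C\delta\ell^2$ from
$$P'=\Phi^2_{-\ell}\circ\Phi^1_{-\ell}\circ\Phi^2_\ell\circ\Phi^1_\ell(P).$$
Moreover $w(P')=w(P)+\ell^2([X_1,X_2]w)(P)+O(\ell^3)$, uniformly in $P$. So we can fix $\delta$ and $\ell_0$ such that
\begin{equation}\label{eq32}
w(\hat f(p'))\ge w(\hat f(p))+\ell^2/2 .
\end{equation}

{\em Step 2: Most segments are straight.} For a direction $\xi$, let $B_\xi$ be the set of $p\in F_{\supp\varphi}$ at which no straight segment with direction $\xi$ starts. For $p\in B_\xi$ consider the integral curve of $\xi$ in $F_U$ starting at $p$, on its maximal domain in $[0,\ell]$. If $\ell_0$ is small, the integral of $|A|$ along this curve exceeds $\delta\ell^2$. Indeed, otherwise its Gau{\ss} lift would have length at most $C\ell$ by (\ref{eq21}), so the curve would stay in a compact subset of $F_U$, exist on $[0,\ell]$, and be straight. Since the flow of $\xi$ preserves $m$, integration over $B_\xi$ gives $\delta\ell^2m(B_\xi)\le\ell\int_{F_U}|A|\,dm$. Thus
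\begin{equation}\label{eq33}
m(B_\xi)\le C\,T(f)/\ell .
\end{equation}

{\em Step 3: The lifted grid.} Fix $a\in[0,\ell)^2$, a regular value $z$ of $x'\circ f$, and $\sigma\in(0,1)$. Let $\Gamma\subseteq F^z$ be the graph whose vertices are the points $p$ with
$$x(f(p))\in(a+\ell\Z^2)\times\{z\}\quad\mbox{and}\quad\varphi(\hat f(p))>\sigma,$$
and whose edges are the straight segments joining two vertices. As $x\circ f$ is a local diffeomorphism on $F_U$ and $F_{\supp\varphi}$ is compact, $\Gamma$ is finite and embedded. Call a pair $(p,\xi)$ of a vertex and a direction {\em missing} if no edge leaves $p$ in the direction $\xi$. Let $d$ be the number of missing pairs, and let $v,e,b$ be as in Lemma \ref{lem31}. Then $2e=4v-d$.

We claim that $b\le d$. Orient $F^z\cap F_U$ by $dx^1\wedge dx^2$, and run along a boundary circle of the thin neighborhood, keeping $\Gamma$ on the right. At each vertex the circle either turns left by a right angle onto the next edge, or it crosses the short ray belonging to a missing pair. If it always turned left, it would follow a closed path of straight segments whose directions repeat the pattern $\partial_1,\partial_2,-\partial_1,-\partial_2$. This is impossible by (\ref{eq32}). So every circle crosses the ray of a missing pair. Each such ray is crossed by only one circle, which proves the claim. Lemma \ref{lem31} now yields
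\begin{equation}\label{eq34}
v\le2\gamma(F^z)+\tfrac32\,d .
\end{equation}

{\em Step 4: Averaging.} For every Borel set $B\subseteq F_U$, the integral over $a$ and $z$ of the number of points of $B$ lying over $(a+\ell\Z^2)\times\{z\}$ equals $m(B)$. We integrate (\ref{eq34}) over $a$, $z$ and $\sigma$. The left hand side gives $\int\varphi\circ\hat f\,dm\ge m(F_W)$, and the first term on the right gives $2\ell^2\beta_x(f)$. If $(p,\xi)$ is missing, then either $p\in B_\xi$, or the straight segment from $p$ ends at a point $p'$ with $\varphi(\hat f(p'))\le\sigma<\varphi(\hat f(p))$. In the second case $\sigma$ is confined to an interval of length at most $C\ell$. Hence the integral of $d$ is at most $\sum_\xi m(B_\xi)+C\ell\,m(F_U)$. Together with (\ref{eq33}) this proves (\ref{eq31}). \kasten

\begin{corollary}\label{cor33}
Let $(U,x)$ and $P_0$ be as in Proposition \ref{prop32}, and let $f_i$ be almost geodesic with limit $\mu$. If $\liminf_{i\to\infty}\beta_x(f_i)T(f_i)^2/V(f_i)^3=0$ and all $\beta_x(f_i)$ are finite, then $P_0\notin\supp\mu$.
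\end{corollary}

\proof Pass to a subsequence realizing the lower limit, and fix $\Lambda>0$. Put $\ell_i=\Lambda T(f_i)/V(f_i)$ if $T(f_i)>0$. If $T(f_i)=0$, choose $\ell_i\in(0,1/i)$ with $\ell_i^2\beta_x(f_i)\le V(f_i)/i$. Then $\ell_i\to0$ and $\ell_i^2\beta_x(f_i)/V(f_i)\to0$. So (\ref{eq31}) gives $\mu(W)\le\liminf\mu_i(W)\le C/\Lambda$, and $\Lambda$ was arbitrary. \kasten

\section{The genus of slices and proof of the area bounds}\label{sec4}

Let $\Sigma$ be a closed surface immersed in $\R^N$, with second fundamental form $B$. On each component we have $\int|B|^2\ge8\pi$ by Chern-Lashof \cite{CL}, and the Gaussian curvature satisfies $|K|\le\frac12|B|^2$. The Gau{\ss}-Bonnet theorem therefore gives
\begin{equation}\label{eq41}
4\pi\gamma(\Sigma)\le\int_\Sigma|B|^2\,d\vol_2 .
\end{equation}
The second fundamental form $\bar A$ of $f:F\to M\subseteq\R^N$ satisfies $|\bar A|^2\le|A|^2+C$. For $k=2$ this proves the second inequality in (\ref{eq12}). In general we use for $x$ the restrictions of linear maps. Let $\mathcal B$ be the euclidean unit ball in the space of linear maps $\R^N\to\R^k$, with Lebesgue measure.

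\begin{lemma}\label{lem41}
$\displaystyle\int_{\mathcal B}\beta_x(f)\,dx\le C\,(E(f)+V(f))$.
\end{lemma}

\proof We may assume $k\ge3$. For $p\in F$ let $\sigma=\sigma(x,p)\le1$ be the smallest of the $k-2$ singular values of $x'$ restricted to the plane $\hat f(p)$. Let $B$ be the second fundamental form in $\R^N$ of a regular slice $F^z$. On $TF^z$ we have $B=\bar A+B'$, where $B'$ takes values in the orthogonal complement of $TF^z$ in $TF$. Since the linear map $x'$ is constant on the slice, $x'\circ B=0$. Hence $\sigma|B'|\le|\bar A|$, and $|B|\le2|\bar A|/\sigma$. By (\ref{eq41}) and the coarea formula,
$$\beta_x(f)\le C\int_F|\bar A|^2\,\sigma(x,\cdot)^{-2}\,d\vol_k .$$
It remains to see that $\int_{\mathcal B}\sigma(x,p)^{-2}dx$ is finite, since it is independent of $p$ by rotational symmetry. Represent $x'|\hat f(p)$ by a matrix $L$ with $k-2$ rows in $\R^k$. Then $\sigma^{-2}\le\mathrm{trace}\,(LL^t)^{-1}=\sum_jd_j^{-2}$, where $d_j$ is the distance of the $j$-th row from the span of the others. This span has codimension at least three. So the integral of $d_j^{-2}$ with respect to the $j$-th row is bounded independently of the other rows. \kasten

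\proofof{Theorem \ref{thm1}, (a)$\Rightarrow$(b)$\Rightarrow$(c)} If (b) fails, there is a sequence of closed surfaces with $T(f_i)/V(f_i)\to0$ and $\gamma(F_i)T(f_i)^2/V(f_i)^3\to0$. A subsequence has a limit $\mu$. By Corollary \ref{cor33}, $\D$ is involutive on $\supp\mu$, and Lemma \ref{lem23} shows that (a) fails. If (c) fails, there is a sequence with $E(f_i)/V(f_i)\to0$. By (\ref{eq12}) we have $T(f_i)/V(f_i)\to0$, while $\gamma(F_i)/V(f_i)$ is bounded. So (b) fails.

We also deduce the last claim of the theorem. By (b) we have $V\le CT$ or $V^3\le C\gamma T^2$, and this gives the claim if $V$ is bounded below by a fixed positive constant. For small $V$ the Michael-Simon inequality \cite{MS} in $\R^N$, which implies $V^{1/2}\le C(T+V)$, gives $V\le V^{1/2}\le 2CT$. \kasten

\proofof{Theorem \ref{thm4}} Suppose $T(f_i)^2E(f_i)/V(f_i)^3\to0$. Since $T^4\le2T^2EV$, a subsequence is almost geodesic with some limit $\mu$. By Lemma \ref{lem41} and Fatou's lemma, almost every $x\in\mathcal B$ satisfies $\beta_x(f_i)<\infty$ for all $i$, and
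$$\liminf_{i\to\infty}\beta_x(f_i)T(f_i)^2/V(f_i)^3=0 .$$
Assume that $\D$ is not involutive at $P_0$. The set of $x\in\mathcal B$ for which $x|P_0$ is invertible and $[X_1,X_2](P_0)\ne0$ is open, and it is nonempty since we may permute the components of $x$. So Corollary \ref{cor33} gives $P_0\notin\supp\mu$. By Lemma \ref{lem23}, $\mu$ is a totally geodesic measured lamination, contrary to our assumption. The second claim follows from (\ref{eq12}). \kasten

\section{Embedded hypersurfaces and proof of Theorem \ref{thm3}}\label{sec5}

In Lemma \ref{lem51} and Propositions \ref{prop52}, \ref{prop53} we let $k=n-1$, and we consider an almost geodesic sequence of {\em embeddings} $f_i:F_i\to M$, with limit $\mu$ and $S=\supp\mu$.

Let $(U,x)$ be an adapted pair, $p\in(F_i)_U$ and $\tau\in\R^k$. We denote by $c_{p,\tau}$ the path that starts at $p$, follows $\partial_1$ for the (signed) time $\tau_1$, then $\partial_2$ for the time $\tau_2$, and so on. Let $R_r(p)$ be the set of $\tau\in[-r,r]^k$ for which the whole path exists in $(F_i)_U$.

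\begin{lemma}\label{lem51}
Let $P_0\in S\cap U$. There is $r_0>0$ such that the following holds for all $r\in(0,r_0]$, all $\ve>0$ and all neighborhoods $W\subseteq U$ of $P_0$. If $i$ is large, there is a point $p\in(F_i)_W$ for which $[-r,r]^k\setminus R_r(p)$ has measure less than $\ve$.
\end{lemma}

\proof Choose $\rho>0$ such that $U$ contains the closed ball of radius $3\rho$ about $P_0$. We may assume that $W$ is open and lies in the ball of radius $\rho$. If $p\in(F_i)_W$ and $\tau\in[-r,r]^k\setminus R_r(p)$, the Gau{\ss} lift of the existing part of $c_{p,\tau}$ has length at least $2\rho$. By (\ref{eq21}) this length is at most $C(kr+\int|A|\circ c_{p,\tau})$. So, for $r\le r_0=\rho/(Ck)$, we have $\int|A|\circ c_{p,\tau}\ge\rho/C$. For fixed $\tau$ and $t$, the map $p\mapsto c_{p,\tau}(t)$ is injective and preserves $m$ on its domain. Hence
$$m\big(\{p\in(F_i)_W\,|\,\tau\notin R_r(p)\}\big)\le C\,T(f_i).$$
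On the other hand $m((F_i)_W)\ge c\,V(f_i)$ for large $i$, since $\mu(W)>0$. The claim follows by Fubini's theorem. \kasten

\begin{proposition}\label{prop52}
The projection $\pi$ is injective on $S$.
\end{proposition}

\proof Suppose that $P_1\ne P_2$ in $S$ have the same foot point. Choose coordinates $(z,s,t)\in\R^{k-1}\times\R\times\R$ centered at this point such that $P_1=\ker dt$ and $P_2=\ker ds$. After extending the coordinate functions to $M$, we obtain adapted pairs $(U_1,(z,s))$ and $(U_2,(z,t))$, where $U_1\ni P_1$ and $U_2\ni P_2$ are disjoint and lie over the coordinate domain. We take them so small that the respective fields $X_j$ satisfy $|dt(X_j)|\le1/(8k)$ on $U_1$ and $|ds(X_j)|\le1/(8k)$ on $U_2$. Fix $r>0$ so that Lemma \ref{lem51} applies to both pairs.

We use the lemma for $P_1$, with a neighborhood $W$ on which all coordinates are smaller than $r/8$ in absolute value. Let $p$ be the resulting point. Along the paths $c_{p,\tau}$, $\tau\in R_r(p)$, we have $|t|<r/4$. For $z\in Z=[-r/2,r/2]^{k-1}$, the set of $\tau_k$ with $(z-z(p),\tau_k)\in R_r(p)$ is empty or an interval containing $0$. If it does not contain $[-r/2,r/2]$, its complement in $[-r,r]$ has measure at least $r/2$. So, if $\ve$ is small and $i$ is large, the following holds for all $z$ in a subset of $Z$ of more than half its measure: inside the square $\{z\}\times[-r/4,r/4]^2$, the hypersurface $f_i(F_i)$ contains an arc that joins the two sides $s=\pm r/4$ and along which its tangent planes lie in $U_1$.

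The same holds for the sides $t=\pm r/4$ and $U_2$. Thus some square contains arcs of both kinds, and these arcs intersect. Since $f_i$ is an embedding, the tangent plane at the intersection point lies in $U_1\cap U_2=\emptyset$, a contradiction. \kasten

\begin{proposition}\label{prop53}
The measure $\mu$ is a totally geodesic measured lamination, and it has a leaf of at most polynomial volume growth.
\end{proposition}

\proof Let $(U,x)$ be an adapted pair such that $x$ can be completed to coordinates $(x,y)$ near $\pi(U)$. First we show that the brackets $[X_i,X_j]$ are vertical. A plane in $U$ has an equation $dy=\sum p_j\,dx^j$, and the form $\theta=dy-\sum p_j\,dx^j$ on $U$ vanishes on $\D$ and on every Gau{\ss} lift. For $P\in U$, the second fundamental form of the local hypersurface $\exp(P)$ vanishes at $\pi(P)$, so its Gau{\ss} lift has tangent space $\D_P$ at $P$. Hence $\theta([X_i,X_j])=-d\theta(X_i,X_j)=0$. As $dx([X_i,X_j])=0$ too, the bracket is vertical.

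For $P\in S\cap U$ and small $t>0$, the flow of $[X_i,X_j]$ takes $P$ in time $t$ to
$$\lim_{\nu\to\infty}\big(\Phi^j_{-h}\circ\Phi^i_{-h}\circ\Phi^j_h\circ\Phi^i_h\big)^\nu(P),\qquad h=\sqrt{t/\nu}.$$
This point lies in $S$ by Lemma \ref{lem22}, and in the fiber of $P$ by the preceding paragraph. By Proposition \ref{prop52} it equals $P$. So $[X_i,X_j](P)=0$, and Lemma \ref{lem23} gives the first claim.

For the second claim we follow Plante's argument for foliations \cite{Pl}. If a transverse measure has an atom, then the restriction of $\mu$ to the corresponding leaf is a positive multiple of its volume, and this leaf has finite volume. So assume that there are no atoms. We identify $S$ with its homeomorphic image in $M$, and we use small flow boxes $\Psi_\alpha$ as constructed in Lemma \ref{lem23}. The plaques of $\Psi_\alpha$ are disjoint graphs $y=y(x)$ over the cube $Q$, and so they are linearly ordered. Let $h_\alpha(P)$ be the transverse measure of the set of plaques below $P$. Since this measure has full support, $h_\alpha$ takes each value on at most two plaques. Near any point of $S$ that lies in two boxes we have
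\begin{equation}\label{eq51}
h_\beta=\pm h_\alpha+\mathrm{const},
\end{equation}
because along a short arc in $M$ transversal to the leaf both functions are monotone on $S$, with increments given by the transverse measure.

Cover $S$ by finitely many smaller boxes whose closures lie in the given ones. By compactness only finitely many constants $c_1,\dots,c_d$ occur in (\ref{eq51}) on their overlaps. A path of length $R$ in a leaf is covered by a chain of at most $C(1+R)$ plaques of the smaller boxes. If the value of $h_\alpha$ on the first plaque is $h$, the value on the last one has the form $\pm h+\sum n_jc_j$ with integers $|n_j|\le C(1+R)$. So every intrinsic ball of radius $R$ in a leaf is covered by at most $C(1+R)^d$ plaques. \kasten

The following doubling construction will also be used in Section \ref{sec7}.

\begin{lemma}\label{lem54}
Let $f:\Omega\to M$ be an immersion of a compact, connected $k$-manifold with nonempty boundary, where $k=2$ or $k=n-1$. Then there are immersions $f_\ve$ of a closed, connected manifold $F$ such that, as $\ve\to0$,
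$$V(f_\ve)\to2V(f),\qquad T(f_\ve)\to2T(f)+\pi|\partial\Omega| .$$
If $k=2$ then $\chi(F)=2\chi(\Omega)$. If $f$ is an embedding, so are the $f_\ve$.
\end{lemma}

\proof Extend $f$ slightly beyond $\partial\Omega$. The normal bundle contains a line bundle $\nu$. This is clear for $k=n-1$, and for $k=2$ it holds because $\Omega$ is homotopy equivalent to a graph. Consider the restriction of the normal exponential map to
$$\{v\in\nu_p\,|\,\dist(p,\Omega)^2+|v|^2=\ve^2\}.$$
For small $\ve$ this is a piecewise smooth $C^{1,1}$-immersion, and an embedding if $f$ is one. The part over $\Omega$ converges smoothly to a twofold cover of $f$. The rest is a bundle of half circles of radius $\ve$ over $\partial\Omega$, on which $|A|=\ve^{-1}+O(1)$. Finally we approximate by smooth maps in $C^1\cap W^{2,1}$. \kasten

\proofof{Theorem \ref{thm3}} If (b) fails, there is an almost geodesic sequence of embeddings. The leaf found in Proposition \ref{prop53} projects injectively to $M$ by Proposition \ref{prop52}, so (a) fails.

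Conversely, let $L$ be a hypersurface of the kind excluded in (a). If $L$ is compact, it violates (b). Otherwise take a smooth function $\rho$ on $L$ with $|d\rho|\le2$ that differs from the distance to a point by at most one. There are regular sublevel sets $\Omega$ of $\rho$ for which $|\partial\Omega|/\vol_k(\Omega)$ is arbitrarily small, since otherwise the coarea formula would give exponential volume growth. Passing to a component we may assume that $\Omega$ is connected. As $\Omega$ is compact, it is embedded in $M$, and Lemma \ref{lem54} shows that (b) fails. \kasten

\section{Closing up laminations and proofs of Theorems \ref{thm1} and \ref{thm5}}\label{sec6}

From now on $k=2$. Starting from a totally geodesic measured lamination, we construct closed surfaces for which $E/V$ is small. The first lemma, and its application to a free lattice in $PSL_2(\R)$ below, go back to L.~Bowen \cite{Bo}, see also \cite{EL}.

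\begin{lemma}\label{lem61}
Let $a,b$ be homeomorphisms of a compact metric space $X$ that preserve a probability measure $\nu$, and let $\ve>0$. Then there are a finite set $I\ne\emptyset$, points $u_i\in X$ for $i\in I$, and permutations $\alpha,\beta$ of $I$, such that $\dist(a(u_i),u_{\alpha(i)})<\ve$ and $\dist(b(u_i),u_{\beta(i)})<\ve$ for all $i$.
\end{lemma}

\proof Partition $X$ into finitely many Borel sets $Y_j$ such that $Y_j$, $a(Y_j)$ and $b(Y_j)$ have diameter less than $\ve/2$. The numbers $n_j=\nu(Y_j)$, $n^a_{jl}=\nu(Y_j\cap a^{-1}Y_l)$ and $n^b_{jl}=\nu(Y_j\cap b^{-1}Y_l)$ solve the system
$$n_j=\sum_ln^a_{jl}=\sum_ln^a_{lj}=\sum_ln^b_{jl}=\sum_ln^b_{lj}.$$
It is homogeneous and has integer coefficients. So we may replace these numbers by a solution in nonnegative integers in which the same entries vanish. Let $I$ be a disjoint union of sets $I_j$ with $n_j$ elements, and pick $u_i\in Y_j$ for $i\in I_j$. There is a permutation $\alpha$ that maps exactly $n^a_{jl}$ elements of $I_j$ into $I_l$. If $i\in I_j$ and $\alpha(i)\in I_l$, then $a(Y_j)$ meets $Y_l$, and the estimate follows. We define $\beta$ in the same way. \kasten

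Let $f:\Omega\to M$ be an immersion of a compact surface. We say that $f$ {\em has $\Lambda$-collars} if it extends smoothly to cylinders $(\R/l\Z)\times[0,1/\Lambda]$, one attached to each boundary circle, on which $|df(v)|\ge|v|/\Lambda$ and the first and second derivatives of $f$ in $\R^N$ are bounded by $\Lambda$. The period $l$ may depend on the circle. These bounds imply $l\ge c(\Lambda)>0$, because the velocity of a closed curve has mean value zero.

\begin{lemma}\label{lem62}
If $f$ has $\Lambda$-collars, there is a closed immersed surface $f':F\to M$ with $V(f')\ge V(f)$ and $E(f')\le4E(f)+C(\Lambda)|\partial\Omega|$. If the normal bundle of $f$ is orientable, $F$ is the double of $\Omega$.
\end{lemma}

\proof After passing to a twofold cover, if necessary, the normal bundle is orientable. Along each boundary circle there is a unit normal field with derivative bounded by $C(\Lambda)$: use parallel transport, and spread the rotation needed to close up evenly over the circle. By mollification we obtain a map $\nu:\R/l\Z\to\R^N$ within $1/10$ of this field, with $C^2$-norm at most $C(\Lambda)$. For a suitable $\rho=\rho(\Lambda)>0$, the map
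$$(s,\xi,\zeta)\mapsto\Pi\big(f(s,\xi)+\zeta\nu(s)\big),\qquad 0\le\xi\le\rho,\quad|\zeta|\le\rho,$$
is an immersion. Its differential is bounded below, and its first two derivatives are bounded above, in terms of $\Lambda$. Fix a regular curve in $[0,\rho]\times[-\rho,\rho]$ that leaves the origin along the $\xi$-axis and returns to it along the $\xi$-axis. The product of $\R/l\Z$ with this curve is mapped to an annulus of energy at most $C(\Lambda)\,l$. These annuli join two copies of $f$ to a smooth closed surface. \kasten

\begin{proposition}\label{prop63}
Suppose $M$ admits a totally geodesic immersion of a complete surface $L$ conformally equivalent to $S^2$ or $\C$. Then there are closed immersed surfaces with $(E(f_i)+\gamma(F_i))/V(f_i)\to0$.
\end{proposition}

\proof A sphere serves as its own sequence, so let $L$ be conformally equivalent to $\C$. Since $L$ is totally geodesic, it has bounded curvature and positive injectivity radius. Take a maximal $1$-separated subset of $L$, and join points at distance at most $3$. This graph has bounded degree. It is recurrent, because parabolicity is invariant under rough isometries \cite{Ka}, and hence it is amenable. Taking unions of closed unit balls about F{\o}lner sets, we find compact sets $B\subseteq L$ for which $\vol_2(B^1\setminus B)/\vol_2(B)$ is arbitrarily small, where $B^1$ is the $1$-neighborhood of $B$. The chopping theorem of Cheeger and Gromov \cite{CG} provides a compact smooth domain $B\subseteq\Omega\subseteq B^1$ such that $|\partial\Omega|\le C\vol_2(B^1\setminus B)$ and the geodesic curvature of $\partial\Omega$ is at most $C$ in absolute value. Here $C$ depends only on the curvature bound.

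Mollify the outer normal of $\partial\Omega$ in $L$ at a small fixed scale, using parallel frames, and apply the exponential map of $L$. This gives $\Lambda$-collars with $\Lambda$ independent of $B$. Since $\Omega$ is planar, the genus of its double is bounded by the number of boundary circles, hence by $C|\partial\Omega|$. Now Lemma \ref{lem62} proves the claim. \kasten

A leaf is called hyperbolic if its universal cover is conformally equivalent to the hyperbolic plane $\Hy^2$. Let $\bar K:G\to\R$ denote the sectional curvature of $M$.

\begin{proposition}\label{prop64}
Let $\mu$ be a totally geodesic measured lamination all of whose leaves are hyperbolic. Then $\int\bar K\,d\mu<0$, and there are closed immersed surfaces with $E(f_i)/V(f_i)\to0$.
\end{proposition}

\proof Let $g$ be the induced metric on the leaves, and let $e^{2w}g$ be the complete conformal metric of curvature $-1$. Candel's uniformization theorem \cite{Ca}, see also \cite{AS}, states that on a compact lamination by hyperbolic surfaces the function $w$ and all its leafwise derivatives are continuous. (If necessary, apply it to the cover given by the orientations of the leaves.) The curvature of $g$ is $\bar K=\Delta_gw-e^{2w}$. A partition of unity and Definition \ref{def21}(ii) show that leafwise divergences have $\mu$-integral zero. This proves the first claim.

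Let $X$ be the compact space of orthonormal frames of the leaves with respect to $e^{2w}g$. A frame $u\in X$ determines a locally isometric covering of its leaf by $\Hy^2$ that maps a fixed base frame to $u$. Composing with $\pi$ we obtain a totally geodesic immersion $\psi_u:\Hy^2\to M$. It depends continuously on $u$ in the $C^\infty_{\rm loc}$-topology. The group $PSL_2(\R)$ acts continuously on $X$ from the right, with $\psi_{uh}=\psi_u\circ h$. In particular, the derivatives of $\psi_u$ are uniformly bounded, and $d\psi_u$ is uniformly bounded below. The action preserves the Liouville measure of each leaf. Hence it preserves the finite measure on $X$ obtained by integrating these against the transverse measure.

Let $\Sigma$ be a complete hyperbolic once-punctured torus of finite area, obtained from an ideal quadrilateral $Q\subseteq\Hy^2$ by side pairings $a,b\in PSL_2(\R)$. For small $\delta>0$ let $\Sigma_\delta$ be the compact part bounded by the horocycle of length $\delta$. We apply Lemma \ref{lem61} to the maps $u\mapsto ua$ and $u\mapsto ub$. Take copies $Q_i$, $i\in I$, of $Q$, and attach $Q_{\alpha(i)}$ and $Q_{\beta(i)}$ to $Q_i$ in the way $aQ$ and $bQ$ are attached to $Q$. Since the vertices of $Q$ are ideal, the result is an unbranched cover $\Sigma'$ of $\Sigma$ of degree $\#I$.

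We map $Q_i$ to $M$ by $\psi_{u_i}$. In the coordinates of $Q_i$, the map on the neighbor $Q_{\alpha(i)}$ is $\psi_{u_{\alpha(i)}}\circ a^{-1}$. As $\ve\to0$, its difference from $\psi_{u_ia}\circ a^{-1}=\psi_{u_i}$ tends to zero in $C^2_{\rm loc}$, uniformly in $i$, and likewise for $\beta$. The sides of $Q$ project to two disjoint geodesics in $\Sigma$. Over $\Sigma_{\delta/2}$ we interpolate in $\R^N$ between neighboring maps, using fixed cut-off functions in disjoint strips about these geodesics, and we project to $M$ by $\Pi$. For fixed $\delta$ and small $\ve$, the resulting map $f$ is as $C^2$-close to $\psi_{u_i}$ on each $Q_i$ as we wish. In particular we can achieve that $f$ is an immersion with $|A|\le\delta$.

Let $\Omega\subseteq\Sigma'$ be the preimage of $\Sigma_\delta$. With constants independent of $\delta$,
$$V(f|\Omega)\ge c\,\#I,\qquad E(f|\Omega)\le C\delta^2\,\#I,\qquad|\partial\Omega|\le C\delta\,\#I .$$
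Horocyclic coordinates over $\Sigma_{\delta/2}\setminus\Sigma_\delta$ provide $\Lambda$-collars, with $\Lambda$ independent of $\delta$. So Lemma \ref{lem62} yields closed surfaces with $E/V\le C\delta$. \kasten

\proofof{Theorem \ref{thm1}, (c)$\Rightarrow$(a)} Suppose there is a totally geodesic measured lamination. If all its leaves are hyperbolic, (c) fails by Proposition \ref{prop64}. Otherwise Proposition \ref{prop63} applies to the universal cover of some leaf, and (c) fails again. \kasten

\proofof{Theorem \ref{thm5}} The condition is necessary by Proposition \ref{prop63}. Assume that it holds, and that $(E(f_i)+\gamma(F_i))/V(f_i)\to0$. By (\ref{eq12}), Corollary \ref{cor33} and Lemma \ref{lem23}, a subsequence of the $\mu_i$ converges to a totally geodesic measured lamination $\mu$. All its leaves are hyperbolic. The Gau{\ss} equation and the Gau{\ss}-Bonnet theorem give
$$\int\bar K\,d\mu_i\ge\frac{2\pi\chi(F_i)-E(f_i)}{V(f_i)}\ge-\frac{4\pi\gamma(F_i)+E(f_i)}{V(f_i)} .$$
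Hence $\int\bar K\,d\mu\ge0$, in contradiction to Proposition \ref{prop64}. \kasten

\begin{remark}\label{rem65}
{\em Let $M$ be a torus bundle over the circle with the Sol metric $e^{2t}dx^2+e^{-2t}dy^2+dt^2$. Its totally geodesic surfaces are given by $x=\mathrm{const}$ and $y=\mathrm{const}$, see \cite{ST}. They are complete, so the hypothesis of \cite{BK} fails. The two families lift to disjoint compact subsets of $G$, on which $\partial_t$ has leafwise divergence $-1$ and $1$, respectively. So neither carries a measured lamination, and the inequalities of Theorem \ref{thm1} hold in $M$.}
\end{remark}

\section{Square-tiled surfaces and proof of Theorem \ref{thm2}}\label{sec7}

We assemble a surface from almost totally geodesic squares of side $\ell$. In accordance with Section \ref{sec3}, we allow the squares to spiral many times around a vertex before they close up.

Let $X$ be the bundle of orthonormal $2$-frames $u=(p,e_1,e_2)$ of $M$. Let $a(u)$ and $b(u)$ be the parallel translates of $u$ over the distance $\ell$ along the geodesics with initial vectors $e_1$ and $e_2$. Being time-$\ell$ maps of frame flows, $a$ and $b$ preserve the natural volume on $X$. With the convention $R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$ we define
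$$\psi_u(s,t)=\exp_p\big(se_1+te_2+q(s,t)\big),\qquad q(s,t)=\frac{st}3\,R(e_2,e_1)(te_2-se_1).$$
For $|s|,|t|\le\ell$ the second fundamental form of $\psi_u$ is $O(\ell)$. The cubic term $q$ makes neighboring squares fit to fourth order along their common side:

\begin{lemma}\label{lem71}
Suppose $\dist(u',a(u))\le\ell^4$, and set $\Delta(s,t)=\psi_{u'}(s-\ell,t)-\psi_u(s,t)\in\R^N$. Then, for $|s|,|t|\le\ell$,
$$|\Delta(\ell/2,t)|\le C\ell^4,\qquad|D\Delta|\le C\ell^2,\qquad|D^2\Delta|\le C\ell .$$
The same holds for $b$, with the roles of $s$ and $t$ exchanged.
\end{lemma}

\proof Replacing $u'$ by $a(u)$ changes $\Delta$ by $O(\ell^4)$ in $C^2$, so let $u'=a(u)$. In normal coordinates at $p$ the Christoffel symbols are $\Gamma_y(v,v)=\frac23R(y,v)v+O(|y|^2|v|^2)$. Integrating the equations for parallel transport and for geodesics, we get the well-known expansion
$$\exp_{\exp_p\xi}(\mathcal P\eta)=\exp_p\Big(\xi+\eta+\frac16R(\eta,\xi)(\xi+2\eta)+O\big((|\xi|+|\eta|)^4\big)\Big),$$
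where $\mathcal P$ is parallel transport from $p$ to $\exp_p\xi$ along the radial geodesic. It shows that $\Delta$, as a smooth function of $(\ell,s,t)$, is $O(|(\ell,s,t)|^3)$ uniformly in $u$. This gives the bounds on the derivatives. For $s=\ell/2$ we have $\xi=\ell e_1$ and $\eta=-\frac\ell2e_1+te_2+q(-\frac\ell2,t)+O(\ell^4)$. Up to $O(\ell^4)$ the curvature term then equals
$$\frac{\ell t^2}3R(e_2,e_1)e_2=q(\ell/2,t)-q(-\ell/2,t),$$
and so $\Delta(\ell/2,t)=O(\ell^4)$. Finally, $q$ is symmetric under the exchange of $(e_1,s)$ and $(e_2,t)$. \kasten

\proofof{Theorem \ref{thm2}} Apply Lemma \ref{lem61} with $\ve=\ell^4$. Restricting to an orbit, we may assume that $\alpha$ and $\beta$ generate a transitive group. Take copies $Q_i$, $i\in I$, of $[-\ell/2,\ell/2]^2$. Glue the right side of $Q_i$ to the left side of $Q_{\alpha(i)}$, and the upper side of $Q_i$ to the lower side of $Q_{\beta(i)}$. Let $r$ denote the distance to the nearest corner, and let $\Omega=\{r\ge\ell^3\}$. This is a compact, connected surface with smooth boundary. It retracts onto a four-valent graph with $\#I$ vertices, so $\chi(\Omega)=-\#I$.

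We define $f=\psi_{u_i}$ on $Q_i\cap\Omega$, except in a lens about each side. For the right side of $Q_i$ the lens is
$$|s-\ell/2|\le\omega(t),\qquad\mbox{where }\ \omega(t)=\frac{\ell^2/4-t^2}{2\ell}.$$
The lenses are disjoint in $\Omega$, and $\omega$ is comparable to $r$ on each lens. Fix a smooth function $\kappa$ with $\kappa=0$ on $(-\infty,-1/2]$ and $\kappa=1$ on $[1/2,\infty)$. On the lens we set
$$f=\Pi(\psi_{u_i}+h),\qquad h(s,t)=\kappa\Big(\frac{s-\ell/2}{\omega(t)}\Big)\,\Delta(s,t),$$
where $\Delta$ is formed with $u=u_i$ and $u'=u_{\alpha(i)}$. The upper sides are treated in the same way. This defines a smooth map $f:\Omega\to M$.

By Lemma \ref{lem71} we have $|\Delta|\le C(\ell^4+\ell^2r)$ on the lens. Since $\ell^3\le r\le\ell$, it follows that
$$|h|+|Dh|\le C\ell,\qquad|D^2h|\le C\big(\ell^4r^{-2}+\ell^2r^{-1}\big).$$
So, for small $\ell$, the map $f$ is an immersion whose metric is $ds^2+dt^2+O(\ell)$, and
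$$|A|\le C\big(\ell+\ell^4r^{-2}+\ell^2r^{-1}\big).$$
The integral of the right hand side over $Q_i\cap\Omega$ is at most $C(\ell^3+\ell^4|\log\ell|)\le C\ell^3$. Hence
$$V(f)\ge\tfrac12\ell^2\,\#I,\qquad T(f)\le C\ell^3\,\#I,\qquad|\partial\Omega|\le C\ell^3\,\#I .$$
Lemma \ref{lem54} now gives a closed, connected surface of genus $\#I+1$, with area at least $\frac12\ell^2\#I$ and total curvature at most $C\ell^3\#I$. \kasten

\end{document}
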